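\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}

\newcommand{\Si}{\mathfrak{S}_\infty}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf A short proof of the classification of semifinite $\Si$-invariant factor states on the infinite symmetric inverse semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R_\infty$ be the semigroup of finitary partial bijections of $\mathbb N$, and let $\Si$ be its group of units. Dudko and Nessonov classified the $\Si$-invariant states on $R_\infty$ that generate semifinite factors. Such a state restricts to a Thoma character, and its value $a_n$ on a quasi-cycle of length $n$ is $t\alpha_i^n$, where $t\in[0,1]$ and $\alpha_i$ is a Thoma parameter. We give a short proof of this theorem. The state does not distinguish the two products of a pair of quasi-cycles that meet only at their common endpoint, and this is exactly the recurrence $a_1a_{n+1}=a_2a_n$. We also realize all the states and find the types of their factors.
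\end{abstract}

\tableofcontents

\section{Introduction}

Thoma \cite{Thoma} described the indecomposable characters of the infinite symmetric group $\Si$ by two sequences $\alpha$ and $\beta$. In the approach of Olshanski \cite{Ol} and Okounkov \cite{Ok}, these parameters are read off from the spectrum of a weak limit of transpositions. The characters of the infinite symmetric inverse semigroup $R_\infty\supset\Si$ were found by Vershik and Nikitin \cite{VN}, and by another method by Nessonov \cite{N}. They involve one further parameter, which is zero or one of the $\alpha_i$.

Dudko and Nessonov studied states that are invariant only under conjugation by $\Si$, first on wreath products \cite{DN09} and then on $R_\infty$ \cite{DN}. The main theorem of \cite{DN} lists the invariant states on $R_\infty$ that generate a factor of type I or II. Its proof starts from Okounkov's spectral decomposition and computes the support projection of the state. It then compresses the representation to the support, rescales it, and checks the defining relations of $R_\infty$ for the resulting operators. Finally it applies the classification of characters of $R_\infty$.

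Here we give a proof that needs none of these steps. Consider two partial bijections
\[
q:\ 1\to2\to\dots\to n+1,\qquad q':\ n+2\to n+1,
\]
both undefined at $n+1$ and fixing the points not shown. The product $qq'$ consists of two chains with $n+1$ points and one point. The product $q'q$ consists of two chains with $n$ points and two points. We show that a semifinite invariant factor state takes the same value on both products. Hence its values on chains form a geometric progression, and two positivity inequalities identify the ratio and the first term. Apart from textbook facts on von Neumann algebras, we use only Thoma's theorem. The classification of characters of $R_\infty$ comes out as a special case.

Several ingredients are taken from earlier work, and we include their proofs. Lemma \ref{factor} and the description of the state by a finite projection are in \cite[Section 2.2]{DN} and, for the lemma, already in \cite{DN09}. The operator $\Ok$ comes from \cite{Ol,Ok}. The estimate in Lemma \ref{insertion} adapts one used in \cite[Section 5.4]{DN} to construct operators in the commutant. The new point is that this estimate, applied directly to $q$ and $q'$, gives the whole recurrence.

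Section \ref{prelim} fixes the terminology and Section \ref{main} states the results. The classification theorem is proved in Section \ref{properties}. Section \ref{realizations}, which that proof does not use, treats existence and types. Section \ref{notations} lists the notation.

\section{Preliminaries}\label{prelim}

\subsection{Basic notions}

An element of $R_\infty$ is a bijection $r$ between two subsets of $\mathbb N$ that fixes all but finitely many points of $\mathbb N$. The points that are not fixed, including those outside the domain $\mathcal D(r)$, form the support $\supp r$. The product is composition, with the right factor applied first. We write $e$ for the identity and $r^\star$ for the inverse partial bijection. Elements with disjoint supports commute. Let $R_m$ be the set of elements supported in $\{1,\dots,m\}$.

For a finite set $A$, let $\epsilon_A$ be the identity map of $\mathbb N\setminus A$, and put $\epsilon_k=\epsilon_{\{k\}}$. We have $s\epsilon_As^{-1}=\epsilon_{s(A)}$ for $s\in\Si$. Every element of $R_\infty$ has the form $s\epsilon_A$.

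A \emph{state} is a function $f$ on $R_\infty$ such that $f(e)=1$ and all matrices $[f(r_j^\star r_k)]$ are positive semidefinite. It is called
\begin{itemize}
\item \emph{invariant} if $f(srs^{-1})=f(r)$ for all $s\in\Si$ and $r\in R_\infty$;
\item \emph{multiplicative} if $f(r_1r_2)=f(r_1)f(r_2)$ whenever $r_1$ and $r_2$ have disjoint supports;
\item a \emph{character} if $f(r_1r_2)=f(r_2r_1)$ for all $r_1,r_2$.
\end{itemize}
The same terms apply to functions on $\Si$. Put $c_n=(1\;2\;\dots\;n)$, so that $c_1=e$.

\medskip\noindent
{\bf Thoma's theorem} \cite{Thoma}. \emph{The multiplicative characters of $\Si$ are exactly the multiplicative class functions $\chi_{\alpha\beta}$ given by}
\[
\chi_{\alpha\beta}(c_n)=\sum_i\alpha_i^n+(-1)^{n-1}\sum_i\beta_i^n,\qquad n\ge2,
\]
\emph{where $\alpha$ and $\beta$ are nonincreasing sequences of positive numbers, possibly finite or empty, with $\gamma=1-\sum\alpha_i-\sum\beta_i\ge0$.}

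\medskip
In terms of the probability measure $\mu=\sum\alpha_i\delta_{\alpha_i}+\sum\beta_i\delta_{-\beta_i}+\gamma\delta_0$ on $[-1,1]$, the formula reads
\begin{equation}\label{thoma}
\chi_{\alpha\beta}(c_n)=\int x^{n-1}\,d\mu(x),\qquad n\ge1.
\end{equation}

\subsection{GNS representations of invariant states}

Let $f$ be an invariant state and let $(\pi,H,\xi)$ be its GNS representation. The operators $\pi(r)$ are partial isometries. Put $M=\pi(R_\infty)''$ and $\omega(x)=(x\xi,\xi)$. By continuity, invariance of $f$ gives
\begin{equation}\label{central}
\omega(xy)=\omega(yx)\qquad\text{for } x\in M,\ y\in\pi(\Si)''.
\end{equation}
We call $f$ \emph{indecomposable} if $M$ is a factor.

For $r\in R_\infty$, let $r^{(n)}$ be the shift of $r$ by $n$. It fixes $1,\dots,n$ and sends $k+n$ to $r(k)+n$ for $k\in\mathcal D(r)$. It is $\Si$-conjugate to $r$.

\begin{Lm}\label{factor}
For an invariant state $f$ the following are equivalent:
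\begin{itemize}
\item[\rm(a)] $M$ is a factor;
\item[\rm(b)] $\pi(r^{(n)})\to f(r)I$ weakly for every $r\in R_\infty$;
\item[\rm(c)] $\omega$ is the only normal state on $M$ invariant under conjugation by $\pi(\Si)$;
\item[\rm(d)] $f$ is multiplicative.
\end{itemize}
\end{Lm}

\begin{proof}
For $x,y\in R_m$ and $n\ge m$ we have
\begin{equation}\label{shift}
\big(\pi(r^{(n)})\pi(x)\xi,\pi(y)\xi\big)=f(y^\star x\,r^{(n)}).
\end{equation}
This does not depend on $n$, because the elements $r^{(n)}$, $n\ge m$, are conjugate by permutations fixing $1,\dots,m$. So $\pi(r^{(n)})$ has a weak limit. The limit is central in $M$, and $\omega$ takes the value $f(r)$ on it. This proves (a)$\Rightarrow$(b).

Assume (b), and let $\psi$ be an invariant normal state. Then $\psi(\pi(r))=\psi(\pi(r^{(n)}))\to f(r)$, which proves (c).

Assume (c), and let $z\ne0$ be a central projection. Since $\xi$ is cyclic, $\omega(z)>0$. The state $\omega(z\,\cdot)/\omega(z)$ must equal $\omega$, so $\omega(z)=1$. Hence $z=I$, which proves (a).

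Finally, (d)$\Rightarrow$(b) follows from \eqref{shift}. Conversely, if $x$ and $r$ have disjoint supports, then $xr$ is conjugate to $xr^{(n)}$ for large $n$. So (b) gives $f(xr)=f(x)f(r)$.
\end{proof}

\section{The main results}\label{main}

\subsection{Cycles and quasi-cycles}

For distinct points $k_1,\dots,k_n$, $n\ge1$, the \emph{quasi-cycle} $[k_1,\dots,k_n]$ of length $n$ maps $k_j$ to $k_{j+1}$ for $j<n$, is undefined at $k_n$, and fixes all other points. Thus
\begin{equation}\label{quasi}
[k_1,\dots,k_n]=(k_1\,\dots\,k_n)\,\epsilon_{k_n}=\epsilon_{k_1}(k_1\,\dots\,k_n).
\end{equation}
The graph of a partial bijection is a disjoint union of cycles and paths. So each $r\in R_\infty$ is uniquely a product of nontrivial cycles and quasi-cycles with disjoint supports, as observed by Munn \cite{Munn}. The number of quasi-cycles is $d(r)=\#(\mathbb N\setminus\mathcal D(r))$.

Quasi-cycles of equal length are $\Si$-conjugate. By Lemma \ref{factor} and Thoma's theorem, an indecomposable invariant state $f$ is therefore determined by its restriction $\chi_{\alpha\beta}$ to $\Si$ and by the numbers
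\[
a_n=f([1,\dots,n]),\qquad n\ge1.
\]

\subsection{The semifinite states}

The two theorems below contain the results stated in \cite[Section 3.3]{DN}.

\begin{Th}\label{classification}
Let $f$ be an indecomposable invariant state whose factor $M$ has type {\rm I} or {\rm II}. Then $f$ is multiplicative, its restriction to $\Si$ is a Thoma character $\chi_{\alpha\beta}$, and
\begin{equation}\label{values}
a_n=t\rho^n\qquad(n\ge1),
\end{equation}
where either $t=0$, or $t\in(0,1]$ and $\rho$ is one of the parameters $\alpha_i$.
\end{Th}

When $t=0$, formula \eqref{values} means that all $a_n$ vanish, and $\rho$ plays no role. This is the only possibility if $\alpha=\emptyset$.

\begin{Th}\label{types}
All data $(\alpha,\beta,\rho,t)$ allowed in Theorem \ref{classification} occur. The corresponding factor is as follows.
\begin{itemize}
\item[\rm(i)] If $t\in\{0,1\}$, then $f$ is a character. In this case $M=\mathbb C$ when $\alpha_1=1$ or $\beta_1=1$, and $M$ has type ${\rm II}_1$ otherwise. If $t=0$, then $\pi(\epsilon_k)=0$ for all $k$.
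\item[\rm(ii)] If $0<t<1$ and $\rho=1$, then $M$ has type ${\rm I}_\infty$, and $\pi(s)\xi=\xi$ for all $s\in\Si$.
\item[\rm(iii)] If $0<t<1$ and $\rho<1$, then $M$ has type ${\rm II}_\infty$.
\end{itemize}
\end{Th}

By Lemma \ref{factor}(b), different states in this list have representations that are not quasi-equivalent.

\section{Properties of indecomposable invariant states}\label{properties}

Throughout this section, $f$ is an indecomposable invariant state.

\subsection{The recurrence for the values on quasi-cycles}

\begin{Lm}\label{insertion}
Let $F\in M$ be a projection that commutes with $\pi(\Si)$ and satisfies $F\xi=\xi$. Let $r\in R_\infty$, and let $q=\epsilon_bs$ with $s\in\Si$ and $b\notin\supp r$. Then
\[
\omega\big(\pi(r)F\pi(q)\big)=f(rq).
\]
\end{Lm}

\begin{proof}
Put $G=I-F$. We must show that $\omega(\pi(r)G\pi(q))=0$.

Let $y$ be a self-adjoint element of the linear span of $\pi(R_\infty)$. Choose $N>b$ outside $\supp r$ and so large that $\pi(\epsilon_N)$ commutes with $y$. Conjugation by the transposition $(b\;N)$ preserves $\omega$, $\pi(r)$ and $G$. It turns $q$ into an element $q_N=\epsilon_Ns_N$ with $s_N\in\Si$. Hence
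\[
\omega\big(\pi(r)G\pi(q)\big)
=\big(y\pi(q_N)\xi,\ \pi(r)^*\xi\big)+\big(\pi(q_N)\xi,\ (G-y)\pi(r)^*\xi\big).
\]
By the choice of $N$ and by \eqref{central},
\[
\|y\pi(q_N)\xi\|=\|\pi(\epsilon_N)\,y\,\pi(s_N)\xi\|\le\|y\pi(s_N)\xi\|=\|y\xi\|.
\]
Therefore
\[
\big|\omega\big(\pi(r)G\pi(q)\big)\big|\le\|y\xi\|+\|(G-y)\pi(r)^*\xi\|.
\]
By Kaplansky's density theorem we may let $y\to G$ strongly. The right side then tends to $\|G\xi\|=0$.
\end{proof}

\begin{Prop}\label{recurrence}
If $M$ is semifinite, then $a_1a_{n+1}=a_2a_n$ for all $n\ge1$.
\end{Prop}

\begin{proof}
Let $\Tr$ be a faithful normal semifinite trace on $M$. By the Radon--Nikodym theorem for traces \cite{Segal}, we have $\omega=\Tr(h\,\cdot)$ for a unique positive $h\in L^1(M,\Tr)$. By uniqueness, $h$ commutes with $\pi(\Si)$.

Choose $\delta>0$ such that the spectral projection $F=\mathbf 1_{(\delta,\infty)}(h)$ is nonzero. It commutes with $\pi(\Si)$, and $\Tr F\le1/\delta$. Rescale the trace so that $\Tr F=1$. Then $\Tr(F\,\cdot)$ is an invariant normal state, so it equals $\omega$ by Lemma \ref{factor}(c). It follows that $F\xi=\xi$ and that
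\begin{equation}\label{symmetry}
\omega(xFy)=\Tr(FxFy)=\omega(yFx)\qquad(x,y\in M).
\end{equation}

Now take $q=[1,\dots,n+1]$ and $q'=[n+2,\,n+1]$. The first point of each lies outside the support of the other. By \eqref{quasi}, Lemma \ref{insertion} applies to both of their products. Together with \eqref{symmetry} it gives
\[
f(qq')=\omega\big(\pi(q)F\pi(q')\big)=\omega\big(\pi(q')F\pi(q)\big)=f(q'q).
\]
Composing the maps, we find
\[
qq'=[1,\dots,n+1]\,[n+2],\qquad q'q=[1,\dots,n]\,[n+2,\,n+1].
\]
By multiplicativity, $a_{n+1}a_1=a_na_2$.
\end{proof}

\subsection{The asymptotic operator}

For $x,y\in R_m$, the number $f(y^\star(1\;N)x)$ is the same for all $N>m$. Hence the weak limit
\[
\Ok=\lim_{N\to\infty}\pi((1\;N))
\]
exists. It is a self-adjoint contraction in $\pi(\Si)''$. Put $p=\pi(\epsilon_1)$.

If $N_1,\dots,N_{n-1}>1$ are distinct, then $(1\;N_1)\cdots(1\;N_{n-1})$ is an $n$-cycle through $1$. Letting these indices tend to infinity one at a time, we get
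\begin{equation}\label{moments}
\omega(\Ok^{n-1})=f(c_n),\qquad \omega(\Ok^{n-1}p)=a_n\qquad(n\ge1).
\end{equation}
In the same way, the identities $\epsilon_1(1\;N)\epsilon_1=[1][N]$ and $\epsilon_1(1\;N)(1\;N')\epsilon_1=[1][N',N]$ give
\begin{equation}\label{two}
\omega(p\,\Ok p)=a_1^2,\qquad \omega(p\,\Ok^2p)=a_1a_2.
\end{equation}

\subsection{The proof of Theorem \ref{classification}}

By Lemma \ref{factor} and Thoma's theorem, $f$ is multiplicative and restricts to some $\chi_{\alpha\beta}$. If $a_1=\|p\xi\|^2=0$, then all $a_n$ vanish by \eqref{moments}, and we take $t=0$.

Suppose that $a_1>0$, and put $\rho=a_2/a_1$. Proposition \ref{recurrence} gives $a_n=a_1\rho^{n-1}$. By \eqref{two} and the Cauchy--Schwarz inequality,
\[
a_1^4=(\Ok p\xi,p\xi)^2\le\|\Ok p\xi\|^2\,\|p\xi\|^2=a_1^2a_2.
\]
Thus $\rho\ge a_1>0$, and \eqref{values} holds with $t=a_1/\rho\in(0,1]$. Also $\rho\le1$, because the $a_n$ are bounded.

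It remains to show that $\rho$ is one of the $\alpha_i$. For a real polynomial $g$, formulas \eqref{moments}, \eqref{central} and \eqref{thoma} give
\[
a_1\,g(\rho)^2=\omega\big(g(\Ok)^2p\big)=\omega\big(g(\Ok)\,p\,g(\Ok)\big)\le\omega\big(g(\Ok)^2\big)=\int g^2\,d\mu.
\]
Take $g(x)=\big(1-(x-\rho)^2/4\big)^m$ and let $m\to\infty$. We obtain $\mu(\{\rho\})\ge a_1>0$. The positive atoms of $\mu$ are exactly the $\alpha_i$. \qed

\section{Realizations of the factor representations}\label{realizations}

In this section we prove Theorem \ref{types}. Fix $\alpha,\beta$ and, when $t>0$, a parameter $\rho=\alpha_i$. Let $f_t$ be the multiplicative invariant function that equals $\chi_{\alpha\beta}$ on $\Si$ and satisfies \eqref{values}. Once $f_t$ is known to be a state, it is indecomposable by Lemma \ref{factor}.

\subsection{The finite case}

\begin{Lm}\label{characters}
The functions $f_0$ and $f_1$ are characters of $R_\infty$.
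\end{Lm}

\begin{proof}
The function $f_0$ is $\chi_{\alpha\beta}$ extended by zero. It is a character because a product lies in $\Si$ only if both factors do.

For $f_1$ we use the character formula of Vershik and Nikitin \cite{VN}, written as an average. If $\rho=1$, then $f_1\equiv1$. Otherwise let $\chi'$ be the Thoma character with parameters $\alpha_j/(1-\rho)$, $j\ne i$, and $\beta_j/(1-\rho)$.

Say that $r$ \emph{preserves} $C\subset\mathbb N$ if $C\subset\mathcal D(r)$ and $r(C)=C$. In that case let $r_C\in\Si$ agree with $r$ on $C$ and fix the other points, and put $\varphi_C(r)=\chi'(r_C)$. Otherwise put $\varphi_C(r)=0$.

The element $r_j^\star r_k$ preserves $C$ exactly when $r_j$ and $r_k$ are both defined on $C$ and $r_j(C)=r_k(C)$. So the matrix $[\varphi_C(r_j^\star r_k)]$ is block diagonal. If $r_0$ belongs to a nonzero block, that block equals $[\chi'(g_j^{-1}g_k)]$ with $g_k=(r_0^\star r_k)_C$. Hence $\varphi_C$ is a state. Moreover $\varphi_C(\epsilon_kr)=\varphi_C(r\epsilon_k)$: both equal $\varphi_C(r)$ if $k\notin C$, and both vanish if $k\in C$.

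Now let $C$ contain each point independently with probability $1-\rho$. An element $r$ preserves $C$ exactly when $C$ misses every quasi-cycle of $r$, and either misses or contains each cycle of $r$. So the expectation of $\varphi_C(r)$ is a product. A quasi-cycle of length $n$ contributes $\rho^n$, and a cycle of length $n\ge2$ contributes
\[
\rho^n+(1-\rho)^n\chi'(c_n)=\chi_{\alpha\beta}(c_n).
\]
The expectation is therefore $f_1(r)$. Thus $f_1$ is a state with $f_1(\epsilon_kr)=f_1(r\epsilon_k)$. Since it is also invariant, it is a character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}{\rm(i)}]
By Lemma \ref{characters}, $\omega$ is a trace, so $M$ is a finite factor. Suppose that $M$ is finite-dimensional. Then the convergence in Lemma \ref{factor}(b) holds in norm. As $\|\pi(r^{(n)})-f(r)I\|$ does not depend on $n$, we get $\pi(r)=f(r)I$ for all $r$. In particular $|\sum\alpha_j^2-\sum\beta_j^2|=1$, so $\alpha_1=1$ or $\beta_1=1$.

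Conversely, in these two cases $\pi(s)\xi=\pm\xi$ and $\pi(\epsilon_k)\xi=t\xi$, so $M=\mathbb C$. In all other cases $M$ is an infinite-dimensional finite factor, that is, of type ${\rm II}_1$. Finally, for $t=0$ we have $\|\pi(\epsilon_k)\pi(r)\xi\|^2=f_0(r^\star\epsilon_kr)=0$ for all $r$.
\end{proof}

\subsection{The tensor product realization}

Let $0<t<1$. Then $f_t(r)=t^{d(r)}f_1(r)$. The function $t^{d(r)}$ comes from the following spherical representation, which appears in \cite[Section 4.3]{DN}.

Choose unit vectors $u,w\in\mathbb C^2$ with $|(u,w)|^2=t$. Let $K$ be the infinite tensor product of copies of $\mathbb C^2$ with reference vector $\Omega=u\otimes u\otimes\cdots$. Let $U_k$ and $W_k$ be the projections onto $u$ and $w$ in the $k$-th factor. Let $\sigma(s)$ permute the factors, and put
\[
\sigma(s\epsilon_A)=\sigma(s)\prod_{k\in A}W_k.
\]
This is well defined, because permutations supported in $A$ act trivially on the range of $\prod_{k\in A}W_k$. Since $\sigma(s)W_k\sigma(s)^{-1}=W_{s(k)}$, it is a $\star$-representation. We have $(\sigma(r)\Omega,\Omega)=t^{d(r)}$. A computation on product vectors shows that $\sigma((1\;N))\to U_1$ weakly.

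Let $(\pi_1,H_1,\xi_1)$ be the GNS representation of $f_1$, and let $M_1$ be its factor. Put $\Pi=\pi_1\otimes\sigma$ and $\xi=\xi_1\otimes\Omega$. Then $f_t(r)=(\Pi(r)\xi,\xi)$, so $f_t$ is a state. Its GNS representation $\pi$ is the restriction of $\Pi$ to the closed span $H$ of $\Pi(R_\infty)\xi$.

\subsection{The type of the factor}

\begin{Lm}\label{corner}
For $0<t<1$ there is a projection $P\in M$ with $PMP\cong M_1$.
\end{Lm}

\begin{proof}
Put $\mathcal M=\Pi(R_\infty)''$ and $p_k=\pi_1(\epsilon_k)$, and let $\Ok$ be the asymptotic operator of $\pi_1$. By \eqref{moments}, the normalized trace of $M_1$ takes the value $\rho^3-2\rho^3+\rho^3=0$ on $p_1(\Ok-\rho)^2p_1$. Since this trace is faithful, $\Ok p_1=\rho p_1$.

The algebra $\mathcal M$ contains $\Pi(\epsilon_1)=p_1\otimes W_1$ and the weak limit $\Ok\otimes U_1$ of $\Pi((1\;N))$. So it contains
\[
(\Ok\otimes U_1)(p_1\otimes W_1)(\Ok\otimes U_1)=t\rho^2\,p_1\otimes U_1.
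\]
The vectors $u,w$ are neither parallel nor orthogonal, so $U_1$, $W_1$, $U_1W_1$ and $W_1U_1$ span all operators in the first factor of $K$. Hence $p_1\otimes(I-U_1)\in\mathcal M$. By conjugation, $p_k\otimes(I-U_k)\in\mathcal M$ for all $k$.

The operator $(I-p_k)\otimes(I-U_k)$ annihilates each vector $\Pi(\epsilon_As)\xi$. Indeed, $I-p_k$ kills its component in $H_1$ if $k\in A$, and $I-U_k$ kills its component in $K$ if $k\notin A$. So on $H$ the operator $I\otimes U_k$ agrees with $I-p_k\otimes(I-U_k)\in\mathcal M$. It therefore restricts to a projection in $M$.

Let $P\in M$ be the product of these commuting projections over all $k$. It is the restriction to $H$ of the projection onto $H_1\otimes\Omega$. Since $P\pi(r)\xi=t^{d(r)}\pi_1(r)\xi_1\otimes\Omega$, we have $PH=H_1\otimes\Omega$. On this space $P\pi(r)P$ acts as $t^{d(r)}\pi_1(r)$. Taking weakly closed spans gives $PMP\cong M_1$.
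\end{proof}

\begin{proof}[Proof of Theorem \ref{types}{\rm(ii), (iii)}]
By Lemma \ref{corner} and part (i), the factor $M$ has type I if $\rho=1$ and type II if $\rho<1$. Suppose that it is finite. Then its normalized trace equals $\omega$ by Lemma \ref{factor}(c), and hence
\[
t\rho^2=f_t\big((1\;2)\epsilon_1\big)=f_t\big(\epsilon_1(1\;2)\epsilon_1\big)=t^2\rho^2.
\]
This is impossible for $0<t<1$, so $M$ is infinite. Finally, if $\rho=1$, then $f_t=1$ on $\Si$, and so $\pi(s)\xi=\xi$.
\end{proof}

\section{Notations}\label{notations}

\begin{tabular}{ll}
$\mathcal D(r)$, $d(r)$ & domain of $r$, and the size of its complement\\
$\epsilon_A$, $\epsilon_k$ & identity maps of $\mathbb N\setminus A$ and $\mathbb N\setminus\{k\}$\\
$[k_1,\dots,k_n]$ & quasi-cycle $k_1\to\dots\to k_n$, undefined at $k_n$\\
$a_n$ & value of $f$ on a quasi-cycle of length $n$\\
$\chi_{\alpha\beta}$, $\mu$ & Thoma character and its measure \eqref{thoma}\\
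$(\pi,H,\xi)$ & GNS representation of $f$\\
$M$, $\omega$ & $\pi(R_\infty)''$ and the vector state of $\xi$\\
$\Ok$ & weak limit of $\pi((1\;N))$
\end{tabular}

\end{document}
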